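\documentclass[11pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}

\numberwithin{equation}{subsection}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\depth}{depth}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The Liv\v{s}ic problem for locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the hyperbolic systems over which the Liv\v{s}ic theorem holds for all locally compact groups: they are those with finitely many connected components. Over every other one, for instance over the full $2$-shift, we construct a Lipschitz cocycle with values in the automorphism group of a locally finite graph which is trivial along all periodic orbits and is not a coboundary. This answers a question of Kocsard and Potrie, and shows that the regularity theorem for measurable solutions fails as well. We also prove the Liv\v{s}ic theorem for automorphism groups of locally finite hyperbolic graphs and buildings.
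\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
This paper concerns the cohomological equation over a hyperbolic system $f\colon X\to X$, with coefficients in a locally compact group $G$. A continuous map $A\colon X\to G$ generates the cocycle
\[
A^n(x)=A(f^{n-1}x)\cdots A(fx)A(x),
\]
and $A$ is called a \emph{coboundary} if the equation
\begin{equation}\label{cohom}
A(x)=C(fx)C(x)^{-1}
\end{equation}
has a continuous solution $C\colon X\to G$. (Our conventions are collected in \ref{notation}.) A coboundary has \emph{trivial periodic data}, meaning that $A^n(p)=1$ whenever $f^np=p$. The Liv\v{s}ic problem asks whether the converse holds when $A$ is H\"older continuous.

We first recall what is known. Liv\v{s}ic \cite{L1,L2} proved the converse for groups with a complete bi-invariant metric, and for matrix cocycles close to the identity. His argument was extended to many other groups under hypotheses that limit the growth of conjugation by $A^n(x)$; see \cite{NT,Schmidt,PW,LW}. Kalinin \cite{K} showed that for $GL_m(\mathbb R)$ such a hypothesis follows from the triviality of the periodic data, which settled the problem for matrix groups and for connected Lie groups. Unconditional theorems were then obtained by Grabarnik and Guysinsky \cite{GG} for the units of a Banach ring, which covers matrix groups over local fields, and by Kocsard and Potrie \cite{KP} and Avila, Kocsard and Liu \cite{AKL} for groups of diffeomorphisms. The theorem can fail for real functions of very low regularity, and Jenkinson and Zhao \cite{JZ} have shown that the Dini condition is the exact threshold there. For H\"older cocycles, Kocsard and Potrie raised the following question.

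\begin{question}[{\cite[Question 5.2]{KP}}]\label{q.KP}
Is there a complete metric group $G$, and a H\"older $G$-valued cocycle over a hyperbolic homeomorphism, which has trivial periodic data and is not a coboundary?
\end{question}

In view of the theorems for Lie groups, compact groups and $p$-adic matrix groups, one might expect that an example could at least not be locally compact. Here the metric should be compatible with the group law, for otherwise the H\"older condition on a totally disconnected group can be weakened at will. We therefore use only left-invariant metrics for which conjugations are Lipschitz (Definition \ref{def.lip}). Our main result shows that the expectation is wrong, and says exactly over which systems.

\begin{theorem}[Corollary \ref{cor.dichotomy}]\label{intro.main}
Let $(X,f)$ be a hyperbolic system.
\begin{enumerate}
\item[(a)] If $X$ has infinitely many connected components, there is a Lipschitz cocycle over $f$, with values in the automorphism group of a locally finite graph, which has trivial periodic data and is not a coboundary.
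\item[(b)] If $X$ has finitely many connected components, every H\"older cocycle over $f$ with values in a locally compact group and with trivial periodic data is a coboundary.
\end{enumerate}
\end{theorem}

Part (b) is a short deduction from Kalinin's theorem and the Gleason--Yamabe theorem. The substance lies in part (a), which answers Question \ref{q.KP}. The graph is explicit and does not depend on $(X,f)$.

The same cocycle shows that two more theorems about matrix cocycles do not extend to locally compact groups. It grows linearly along every orbit in a compact invariant set, so growth rates cannot be approximated on periodic orbits as they are in \cite{K}. Moreover, \eqref{cohom} has a measurable solution for every ergodic measure of full support. For matrix cocycles and equilibrium states of H\"older potentials, Butler \cite{Butler} proved that such a solution must agree almost everywhere with a H\"older one.

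For the most familiar totally disconnected groups nothing of this kind can happen.

\begin{theorem}[Theorem \ref{thm.positive}(b), Example \ref{ex.groups}]
Over every hyperbolic system, the Liv\v{s}ic theorem holds for the automorphism group of a connected locally finite Gromov hyperbolic graph, and for the group of type-preserving automorphisms of a locally finite building of finite rank.
\end{theorem}

The closest earlier work on this case appears to be that of Moraga and Ponce \cite{MP}, who compare the equation for isometries of a negatively curved space with the induced equation on its boundary.

The counterexample rests on one family of identities (Proposition \ref{prop.key}). We construct a group containing an element $a$, whose powers grow linearly, and a finite set $S$, such that each $a^{Mt}s$ with $s\in S$ is a product of $M$ elements of $a^tS$. Here $M$ is fixed and $t$ is arbitrary. If suitable elements within distance $2^{-t}$ of the identity are inserted between the factors, the same product becomes $1$. A cocycle can therefore build up long products at all scales, and can cancel a product of size $t$ by a correction which is exponentially small in $t$. Corrections of this size are just what the H\"older condition allows.

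The group is constructed in section \ref{sec.group}, and the identities are proved in section \ref{sec.fold}. Sections \ref{sec.marker} and \ref{sec.proof} turn them into a cocycle. The positive results are proved in sections \ref{sec.review} and \ref{sec.positive}, and section \ref{sec.examples} contains examples.

\subsection{Notation}\label{notation}
By a \emph{hyperbolic system} $(X,f)$ we mean either a two-sided subshift of finite type with its usual metric, or the restriction of a $C^1$ diffeomorphism to a compact locally maximal hyperbolic set. In both cases we require that some forward orbit be dense; every tail of that orbit is then dense too. The maps $f$ and $f^{-1}$ are Lipschitz, and the following properties hold \cite[\S6.4, \S18.1]{KH}.

\emph{Shadowing.} For each $\epsilon>0$ there is $\delta>0$ such that, whenever $\dist(fx_i,x_{i+1})<\delta$ for all $i\in\mathbb Z$, some $x\in X$ satisfies $\dist(f^ix,x_i)<\epsilon$ for all $i$.

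\emph{Closing.} There are $K_0,\gamma,\delta_0>0$ such that, whenever $n\ge1$ and $\dist(x,f^nx)<\delta_0$, there is $p\in X$ with $f^np=p$ and
\begin{equation}\label{closing}
\dist(f^ix,f^ip)\le K_0\dist(x,f^nx)\,2^{-\gamma\min(i,n-i)}\qquad(0\le i\le n).
\end{equation}
In particular $f$ has a periodic point.

Let $\Gamma$ be a connected locally finite graph with a base vertex $o$. For $g\in\Aut(\Gamma)$ we write $|g|$ for the distance from $o$ to $go$, and $\depth(g)$ for the distance from $o$ to the set of vertices moved by $g$, with $\depth(1)=\infty$. The group $\Aut(\Gamma)$ is locally compact for the left-invariant metric
\[
d(g,h)=2^{-\depth(g^{-1}h)},
\]
and we always use this metric on it and on its subgroups. Note that
\begin{equation}\label{conjdepth}
\depth(ghg^{-1})\ge\depth(h)-|g|.
\end{equation}

Permutations act on the left. Intervals are intervals in $\mathbb Z$, and measures are Borel probability measures.

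\section{Statement of the main theorems}
\subsection{}
Given a left-invariant metric $d$ on a group, put $[g]=d(g,1)$. Then $[g^{-1}]=[g]$ and $[gh]\le[g]+[h]$. Let $\lambda(g)\in[1,\infty]$ be the least constant such that $[ghg^{-1}]$ and $[g^{-1}hg]$ are at most $\lambda(g)[h]$ for all $h\neq1$.

\begin{defn}\label{def.lip}
A \emph{Lipschitz metric} on a locally compact group is a left-invariant metric which induces the topology and for which $\lambda$ is bounded on compact sets.
\end{defn}

Such a metric is complete, since small closed balls are compact. The metric on $\Aut(\Gamma)$ is a Lipschitz metric, with $\lambda(g)\le2^{|g|}$ by \eqref{conjdepth}. So is a left-invariant Riemannian distance on a Lie group, truncated at $1$; in that case $\lambda(g)\le\max(1,\|\Ad g\|,\|\Ad g^{-1}\|)$.

\begin{theorem}\label{mainthm}
There is a connected, locally finite, vertex-transitive graph $\Gamma$ with the following property. For every hyperbolic system $(X,f)$ with infinitely many connected components there is a Lipschitz map $A\colon X\to\Aut(\Gamma)$ such that:
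\begin{enumerate}
\item[(a)] $A$ has trivial periodic data;
\item[(b)] there are a non-empty compact invariant set $Z\subset X$ and an integer $\ell\ge1$ with $|A^n(x)|\ge\lfloor n/\ell\rfloor$ for all $x\in Z$ and $n\ge0$;
\item[(c)] for every ergodic invariant measure $\mu$ of full support, \eqref{cohom} holds $\mu$-almost everywhere for some Borel map $C$.
\end{enumerate}
\end{theorem}

By (b), $A$ is not a coboundary. In fact no Borel map solves \eqref{cohom} at every point. If one did, Poincar\'e recurrence for an invariant measure on $Z$ would give $x\in Z$ with $|A^n(x)|$ bounded along a subsequence. The solution in (c) cannot agree almost everywhere with a continuous map, because $\mu$ has full support.

\begin{theorem}\label{thm.positive}
Let $(X,f)$ be a hyperbolic system and $G$ a locally compact group with a Lipschitz metric. Assume one of the following.
\begin{enumerate}
\item[(a)] $X$ has finitely many connected components.
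\item[(b)] $G$ is a closed subgroup of $\Aut(\Gamma)$ for a connected locally finite graph $\Gamma$, and the vertex set of $\Gamma$ has a $G$-equivariant quasi-isometric embedding into a \textup{CAT(0)} or Gromov hyperbolic space on which $G$ acts by isometries.
\end{enumerate}
Then for every $\theta$-H\"older map $A\colon X\to G$ with trivial periodic data, \eqref{cohom} has a $\theta$-H\"older solution.
\end{theorem}

Theorems \ref{mainthm} and \ref{thm.positive}(a) together give the following.

\begin{cor}\label{cor.dichotomy}
For a hyperbolic system $(X,f)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ has finitely many connected components.
\item[(ii)] For every locally compact group $G$ with a Lipschitz metric, every H\"older map $X\to G$ with trivial periodic data is a coboundary.
\item[(iii)] For the graph $\Gamma$ of Theorem \ref{mainthm}, every Lipschitz map $X\to\Aut(\Gamma)$ with trivial periodic data is a coboundary.
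\end{enumerate}
\end{cor}

\section{A group acting on a locally finite graph}\label{sec.group}
\subsection{Automorphisms of a tree}
Like the groups of Neretin \cite{N} and R\"over \cite{R}, our group is generated by automorphisms of a rooted tree together with exchanges of subtrees. Our tree, however, has infinite valency.

Let $\Sigma=\mathbb Z\times\{0,1,2\}$. We call $n$ the \emph{counter} and $i$ the \emph{label} of the letter $(n,i)$. The finite words in $\Sigma$ form a rooted tree, and we let $\Omega$ be the set of right-infinite words. An automorphism $g$ of the tree is given by an arbitrary family of permutations $g[w]$ of $\Sigma$, indexed by finite words $w$, through the rule $g(w\sigma)=g(w)\,g[w](\sigma)$. We have
\begin{equation}\label{local}
(gh)[w]=g[h(w)]\,h[w],
\end{equation}
and we regard $g$ as a permutation of $\Omega$.

Let $F$ be the group of permutations of $\Sigma$ which, for each $n$, fix $(n,2)$ and either fix or exchange $(n,0)$ and $(n,1)$. It is normalized by $\iota\colon(n,i)\mapsto(-n,i)$ and by $\tau\colon(n,i)\mapsto(n+1,i)$. We make three definitions.
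\begin{itemize}
\item $U_0$ is the set of $g$ such that $g[w]\in F\langle\iota\rangle$ when the last letter of $w$ has label $2$, and $g[w]\in F$ for all other $w$, including the empty word.
\item $e$ is the automorphism with $e[w]=\tau$ when no letter of $w$ has label $2$, and $e[w]=1$ otherwise.
\item $\nu$ is the automorphism with $\nu[w]=\iota$ when $w$ is empty, and $\nu[w]=1$ otherwise.
\end{itemize}
None of these automorphisms changes the set of places at which a word has the label $2$. It follows from \eqref{local} that $U_0$ is a group and that $e$ and $\nu$ normalize it.

The map $\nu$ changes the sign of the first counter. For $t\in\mathbb Z$ and $\omega\in\Omega$, the map $e^t$ sends $(n,i)\omega$ to $(n+t,i)e^t(\omega)$ if $i\ne2$, and to $(n+t,2)\omega$ if $i=2$. Therefore
\begin{equation}\label{roundtrip}
\nu e^t\nu e^t\bigl((n,i)\omega\bigr)=
\begin{cases}(n,i)\,e^{2t}(\omega)&\text{if }i=0,1,\\ (n,2)\,\omega&\text{if }i=2.\end{cases}
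\end{equation}
Thus the first counter travels a distance $|t|$ and returns, while $e$ acts below the labels $0$ and $1$ during both halves of the trip.

\subsection{Exchanging cones}
Put $\widehat\Omega=\{1,\dots,6\}\times\Omega$, and let $U=U_0^6$ act on it factor by factor. The following subsets of $\widehat\Omega$ will be called \emph{cones}: the six sets $\{c\}\times\Omega$, denoted by $c$, and the twelve sets $\{c\}\times(0,i)\Omega$ with $3\le c\le6$ and $0\le i\le2$, denoted by $ci$. Each cone is identified with $\Omega$ by deleting its prefix. Let $J$ be the set of cones other than $1$ and $2$.

For a cone $j$ and a permutation $g$ of $\Omega$, let $g_j$ act as $g$ on $j$ and trivially elsewhere. For disjoint cones $j,l$, let $(j\ l)$ be the involution which exchanges them by means of their identifications with $\Omega$ and fixes all other points. Set
\[
\Delta_0=\{\nu_1\}\cup\{(1\ j),\,(2\ j):j\in J\},\qquad \Delta=\Delta_0\cup\{e_1,e_1^{-1}\},
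\]
and let $Q=\langle\Delta_0\rangle$ and $\Lambda=\langle U,\Delta\rangle$. The group $Q$ contains every $(j\ l)$ and every $\nu_j$, and $\Lambda$ contains every $e_j$.

For $r\ge1$ let $\widehat\Omega_r$ be the set of points all of whose counters have absolute value less than $r$. It is preserved by $U$ and by $Q$, and $e_j^{\pm1}\widehat\Omega_r\subset\widehat\Omega_{r+1}$. The groups
\[
V_r=\{u\in U: u\text{ fixes }\widehat\Omega_r\text{ pointwise}\}
\]
form a decreasing sequence of normal subgroups of $U$.

\begin{lemma}\label{lem.comm}
Each $s\in\Delta$ normalizes a subgroup of finite index in $U$ which contains $V_2$. Moreover $s^{-1}V_{r+1}s\subset V_r$ for all $r\ge1$.
\end{lemma}

\begin{proof}
The elements $e_1^{\pm1}$, $\nu_1$, $(1\ c)$ and $(2\ c)$ normalize $U$. Consider $s=(1\ j)$ with $j=ci$; the case of $(2\ j)$ is the same. Let $U^j$ consist of the elements of $U$ which preserve the cone $j$ and act on it by an element of $U_0$. In terms of the $c$-th component $u$, this means that $u$ fixes the word $(0,i)$ and that $u[(0,i)]\in F$. So $U^j$ has finite index. It contains $V_2$, because an element of $F\langle\iota\rangle$ which fixes the letter $(1,0)$ lies in $F$.

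Since $(U_0)_j\subset U$, the group $U^j$ is the direct product of $(U_0)_1$, $(U_0)_j$, and the subgroup of $U$ acting trivially on both cones. Conjugation by $s$ exchanges the first two factors and fixes the third. This proves the first assertion.

If $u\in V_{r+1}$, then $s^{-1}us\in U$ by the first assertion. This element fixes $\widehat\Omega_r$ pointwise because $s\widehat\Omega_r\subset\widehat\Omega_{r+1}$.
\end{proof}

\subsection{The graph}\label{sec.graph}
We now apply the coset graph construction of Abels \cite{Abels}. Let $\Gamma$ have vertex set $\Lambda/U$ and base vertex $o=U$, and join distinct cosets $gU$, $hU$ when $g^{-1}h\in U\Delta U$. This graph is connected, it is locally finite by Lemma \ref{lem.comm}, and $\Lambda$ acts transitively on its vertices. We use the same symbol for an element of $\Lambda$ and for its image in $\Aut(\Gamma)$.

For $g\in\Lambda$ let $\|g\|$ be the least $m\ge0$ such that $g\widehat\Omega_r\subset\widehat\Omega_{r+m}$ for all $r$. This function is subadditive and vanishes on $U$ and on $Q$. Finally put
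\[
a=e_1e_2^{-1}.
\]

\begin{lemma}\label{lem.size}
\begin{enumerate}
\item[(i)] If $u\in V_r$, then $\depth(u)\ge r$.
\item[(ii)] $|g|\ge\|g\|$ for all $g\in\Lambda$.
\item[(iii)] $\|a^tq\|=t$ for all $t\ge0$ and $q\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex at distance $m$ from $o$ has the form $gU$ with $g\in(U\Delta)^m$. If $m<r$, Lemma \ref{lem.comm} gives $g^{-1}V_rg\subset V_{r-m}\subset U$, so $V_r$ fixes that vertex. This proves (i). Part (ii) holds because $\|s\|\le1$ for $s\in\Delta$. For (iii), note that $a^t$ changes each counter by at most $t$, and that it sends a point of $\widehat\Omega_1$ in the cone $1$ to a point with first counter $t$.
\end{proof}

\section{Folding the powers of $a$}\label{sec.fold}
\subsection{Patterns}
A \emph{pattern} of length $m$ is a sequence $(q_0,\dots,q_m)$ in $Q$. Its \emph{value} at an integer $t\ge1$ is $q_0a^tq_1a^t\cdots a^tq_m$. Its \emph{twisted values} at $t$ are the elements
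\[
q_0\,a^t\,(q_1u_1)\,a^t\cdots(q_{m-1}u_{m-1})\,a^t\,q_m,\qquad u_1,\dots,u_{m-1}\in V_t.
\]
The concatenation of $(q_0,\dots,q_m)$ and $(q'_0,\dots,q'_{m'})$ is $(q_0,\dots,q_mq_0',\dots,q'_{m'})$. Its value is the product of the two values, and any product of twisted values of the two patterns is one of its twisted values.

\begin{defn}
A pattern of length $m$ is \emph{straight} if its value at $t$ is $a^{mt}$ for all $t\ge1$. It \emph{folds to} $g\in\Lambda$ if $g$ is among its twisted values at $t$ for all $t\ge1$.
\end{defn}

Call $(j,l,c,c')$ \emph{admissible} if $j,l\in J$, $c,c'\in\{3,\dots,6\}$, and the four cones are pairwise disjoint. For such a quadruple put
\[
H(j,l,c)=\langle(1\ j),\,(2\ l),\,\nu_{c2}\rangle\subset Q.
\]

\begin{lemma}\label{lem.four}
Let $(j,l,c,c')$ be admissible. There is a pattern of length $4$ whose value at every $t\ge1$ is
\[
P=(e_1e_je_2^{-1}e_l^{-1})^{4t},
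\]
and whose twisted values at $t$ include $Ph$ for all $h\in H(j,l,c)$.
\end{lemma}

\begin{proof}
Consider the following involutions in $Q$:
\[
\phi=(1\ c0)(j\ c1)(2\ c'0)(l\ c'1),\qquad\psi=(1\ c)(2\ c'),\qquad\xi=\nu_c\nu_{c'}.
\]
Put $b=\psi a\psi=e_ce_{c'}^{-1}$. The pattern $(\phi\xi\psi,\ \psi\xi\psi,\ \psi\phi)$ has length $2$ and value $E=\phi\,\xi b^t\xi b^t\,\phi$.

Let $\rho_c$ act on the cone $c$ by $(n,i)\omega\mapsto(n,i)e^{2t}(\omega)$ when $n\neq0$ and $i\ne2$, and let it fix all other points. By \eqref{roundtrip}, applied with $t$ and with $-t$,
\[
\xi b^t\xi b^t=(e_{c0}e_{c1}e_{c'0}^{-1}e_{c'1}^{-1})^{2t}\rho_c\rho_{c'}^{-1}.
\]
The supports of $\rho_c$ and $\rho_{c'}$ are disjoint from that of $\phi$, so
\begin{equation}\label{E}
E=(e_1e_je_2^{-1}e_l^{-1})^{2t}\rho_c\rho_{c'}^{-1}.
\end{equation}

Let $h\in H(j,l,c)$. Then $\phi h\phi$ lies in the group generated by $(c0\ c1)$, $(c'0\ c'1)$ and $\nu_{c2}$. These three elements belong to $U$, and they move only points of the cones $c,c'$ whose first counter is $0$. Since $b$ normalizes $U$, the element $u=b^t(\phi h\phi)b^{-t}$ belongs to $U$, and it moves only points whose first counter is $\pm t$. Hence $u\in V_t$. Also $\psi u\psi\in V_t$, because $\psi$ normalizes $U$ and preserves $\widehat\Omega_t$. Our pattern therefore has the twisted value
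\[
(\phi\xi\psi)\,a^t\,(\psi\xi\psi)(\psi u\psi)\,a^t\,(\psi\phi)=\phi\,\xi b^t\xi\,u\,b^t\,\phi=Eh.
\]

Now precede this pattern by the corresponding one for $(j,l,c',c)$, left untwisted. By \eqref{E} the factors $\rho_c$ and $\rho_{c'}$ cancel, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem.sixteen}
Let $(j,l,c,c')$ be admissible, and put $\kappa=(1\ 2)(j\ l)$. There is a straight pattern of length $16$ which folds to $h\kappa$ for every $h\in H(j,l,c)$.
\end{lemma}

\begin{proof}
Let $P$ and $P'$ be the values of the patterns given by Lemma \ref{lem.four} for $(j,l,c,c')$ and $(l,j,c,c')$. Then $PP'=a^{8t}$, so the concatenation with value $PP'PP'$ is straight.

Put $\pi=(1\ j)(2\ l)\in H(j,l,c)$ and $\pi'=(1\ l)(2\ j)\in H(l,j,c)$. We have $\pi'\pi=\kappa$ and $\kappa a\kappa=a^{-1}$, and $H(j,l,c)$ centralizes $P$. So for each $t$ the concatenation has the twisted value
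\[
(Ph)(P'\pi')(P\pi)P'=h\,(PP')\,\pi'\pi\,(PP')=h\,a^{8t}\kappa\,a^{8t}=h\kappa.\qedhere
\]
\end{proof}

\subsection{A system of identities that can be iterated}
The entries of our patterns lie in $Q$, and the elements to which they fold generate $Q$. This allows us to close the construction up.

\begin{prop}\label{prop.key}
There are a non-empty finite set $S\subset Q$ and an integer $M\ge5$ with the following property. To each $s\in S$ one can attach $s_1,\dots,s_M\in S$, with $s_M=s$, and elements $u_i(s,t)\in V_t$ for $1\le i\le M$ and $t\ge1$, such that for all $t\ge1$
\begin{align}
(a^ts_1)(a^ts_2)\cdots(a^ts_M)&=a^{Mt}s,\label{on}\\
\bigl(a^ts_1u_1(s,t)\bigr)\bigl(a^ts_2u_2(s,t)\bigr)\cdots\bigl(a^ts_Mu_M(s,t)\bigr)&=1.\label{off}
\end{align}
\end{prop}

\begin{proof}
For each of the finitely many admissible quadruples fix a pattern as in Lemma \ref{lem.sixteen}, and call these patterns \emph{basic}. Let $S_0$ consist of $1$ and all their entries, and put $S=S_0S_0$.

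The concatenation of a basic pattern with itself folds to $h\kappa\cdot\kappa=h$ for every $h\in H(j,l,c)$. Each cone in $J$ occurs as the first member of an admissible quadruple, and also as the second member of one. So the elements $h$ obtained in this way include $1$, all $(1\ j)$ and $(2\ j)$, and $\nu_{52}$. These are involutions or trivial, and they generate $Q$ because $\nu_1=(1\ 52)\nu_{52}(1\ 52)$. Hence, given $q\in Q$, for every sufficiently large $n$ some concatenation of $2n$ basic patterns folds to $q$.

Let $(q_0,\dots,q_{16})$ be the basic pattern for $(3,4,5,6)$, which folds to $\kappa_0=(1\ 2)(3\ 4)$. The pattern $\mathbf k=(1,q_0,\dots,q_{16},1)$ is straight of length $18$, and it folds to $a^t\kappa_0a^t=\kappa_0$.

Choose $n$ so large that for every $s\in S$ some concatenation $\mathbf q_s$ of $2n$ basic patterns folds to $\kappa_0s^{-1}\kappa_0$. Put $M=32n+36$. The concatenation of $\mathbf k$, $\mathbf q_s$ and $\mathbf k$ has the form $(1,s_1,\dots,s_{M-1},1)$ with $s_i\in S$. It is straight and folds to $s^{-1}$. Multiplying on the right by $s_M=s$, and taking $u_M(s,t)=1$, we obtain \eqref{on} and \eqref{off}.
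\end{proof}

\section{A marker lemma}\label{sec.marker}
\subsection{}
The hypothesis on the components of $X$ is used only in the next lemma. Its proof is a form of the marker method of symbolic dynamics.

\begin{lemma}\label{lem.marker}
Let $(X,f)$ be a hyperbolic system with infinitely many connected components, and let $\mathcal A$ be a non-empty finite set. There are an integer $\ell\ge1$ and pairwise disjoint clopen sets $X_\alpha\subset X$ \textup($\alpha\in\mathcal A$\textup), with union $X_*$, such that:
\begin{enumerate}
\item[(1)] $X_*\cap f^{-j}X_*=\emptyset$ for $0<j<\ell$;
\item[(2)] for every $(\alpha_i)\in\mathcal A^{\mathbb Z}$ there is $x\in X$ with $f^{i\ell}x\in X_{\alpha_i}$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a periodic point $p$. Distinct components of $X$ are separated by clopen sets, so there is a finite partition $\mathcal P$ of $X$ into non-empty clopen sets, not all of which meet the orbit of $p$. Every point has an itinerary in $\mathcal P^{\mathbb Z}$. Choose $\epsilon>0$ such that points at distance less than $\epsilon$ lie in the same part, and take $\delta$ from the shadowing property.

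Let $z$ have dense forward orbit. For each of the infinitely many $n\ge1$ with $\dist(z,f^nz)<\delta$, let $w_n$ be the itinerary of $z,\dots,f^{n-1}z$. By shadowing, every bi-infinite concatenation of the words $w_n$ is the itinerary of a point. Suppose that these words commute pairwise. Then they are powers of a single word, and the forward itinerary of $z$ is periodic. As every tail of the orbit of $z$ is dense, all itineraries are then shifts of one periodic sequence, in which every part of $\mathcal P$ occurs. This fails for $p$. So there are $m,n$ for which $\beta_0=w_mw_n$ and $\beta_1=w_nw_m$ are different. Let $L$ be their common length, and let $j_0\in[0,L)$ be the first place at which they differ.

For a large integer $k$ choose distinct words $\gamma_\alpha$ ($\alpha\in\mathcal A$), each a concatenation of $k$ words from $\{\beta_0,\beta_1\}$. Put
\[
v_\alpha=\beta_0^{k+3}\beta_1\gamma_\alpha,\qquad\ell=(2k+4)L,\qquad n_0=(k+3)L+j_0,
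\]
so that $v_\alpha$ has length $\ell$. Say that $y\in\mathcal P^{\mathbb Z}$ has a \emph{mark} at $n$ if $y_j=y_{j-L}$ for $n-\ell/2\le j<n$ and $y_n\ne y_{n-L}$. Distinct marks are more than $\ell/2$ apart, and a sequence which reads $v_\alpha$ on $[0,\ell)$ has a mark at $n_0$. So a concatenation of the words $v_\alpha$, one of which starts at $0$, has marks exactly at the points of $n_0+\ell\mathbb Z$.

Let $X_\alpha$ be the set of points whose itinerary reads $v_\alpha$ on $[0,\ell)$ and has no mark strictly between $n_0$ and $n_0+\ell$. These sets are clopen and pairwise disjoint. If $f^jx\in X_*$, the itinerary of $x$ has a mark at $n_0+j$, which gives (1). For (2), take a point whose itinerary is the concatenation of the $v_{\alpha_i}$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sec.proof}
\subsection{Blocks}
Let $\Gamma$ be the graph of \ref{sec.graph}, and let $S$ and $M$ be as in Proposition \ref{prop.key}. Put $\mathcal A=S\times\{0,1\}$, and call the second coordinate of a letter its \emph{flag}. Define a substitution $\zeta\colon\mathcal A\to\mathcal A^M$ by
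\[
\zeta(s,\varepsilon)=(s_1,1)(s_2,1)(s_3,0)(s_4,\varepsilon)(s_5,0)\cdots(s_M,0).
\]
It is injective, because $s_M=s$. Apply Lemma \ref{lem.marker} to $\mathcal A$.

Let $x\in X$. A \emph{$0$-block of type $\alpha$} of $x$ is an interval $[i,i+\ell)$ with $f^ix\in X_\alpha$. A \emph{$(k+1)$-block of type $\alpha$} is a union of $M$ adjacent $k$-blocks, called its \emph{constituents}, whose types from left to right spell $\zeta(\alpha)$. Thus a $k$-block has length $\ell M^k$, and we call $k$ its \emph{level}. The type of a block is unique because $\zeta$ is injective.

\begin{lemma}\label{lem.blocks}
Distinct $k$-blocks of $x$ are disjoint. Consequently any two blocks of $x$ are disjoint or nested.
\end{lemma}

\begin{proof}
For $k=0$ this is Lemma \ref{lem.marker}(1). Assume it for $k$, and suppose that two distinct $(k+1)$-blocks meet. Then the first constituent of one of them is the $i$-th constituent of the other, for some $i\ge2$. If $i=M$, this constituent has both flag $1$ and flag $0$. If $i<M$, the other block has flag $1$ in places $i$ and $i+1$. Neither is possible. The last assertion follows because a block of level at least $k$ is a union of $k$-blocks.
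\end{proof}

A block is \emph{maximal} if it lies in no block of higher level. Let $N$ be the set of $x$ for which $0$ lies in blocks of all levels. This set is closed. If $x\notin N$, then $0$ lies either in no block of $x$ or in a unique maximal block.

\subsection{Definition of the cocycle}
Let $T\ge1$ be an integer, to be chosen in \ref{sec.lip}, and put $t_k=TM^k$. We define two maps $B',B''\colon X\to\Lambda$.
\begin{itemize}
\item If $0$ is the last element of a non-maximal $0$-block of $x$, of type $(s,\varepsilon)$, put $B'(x)=a^Ts$. Otherwise put $B'(x)=1$.
\item If $0$ is the last element of the $i$-th constituent of a maximal $(k+1)$-block of $x$, and this maximal block has type $(s,\varepsilon)$, put $B''(x)=u_i(s,t_k)$. Otherwise put $B''(x)=1$.
\end{itemize}
Set $B=B'B''$, and let $A(x)$ be the image of $B(x)^{-1}$ in $\Aut(\Gamma)$. Since $B(x)\in(a^TS\cup\{1\})U$, the function $|B|$ is bounded. For an interval $I=[m,n)$ write
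\[
B_I(x)=B(f^mx)B(f^{m+1}x)\cdots B(f^{n-1}x),
\]
so that $A^n(x)=B_{[0,n)}(x)^{-1}$.

By \eqref{on} and induction on $k$, if $\zeta^k(s,\varepsilon)=(r_1,\varepsilon_1)\cdots(r_{M^k},\varepsilon_{M^k})$, then
\begin{equation}\label{iterate}
(a^Tr_1)(a^Tr_2)\cdots(a^Tr_{M^k})=a^{t_k}s.
\end{equation}

\begin{lemma}\label{lem.max}
If $I$ is a maximal block of $x$, then $B_I(x)=1$.
\end{lemma}

\begin{proof}
If $I$ has level $0$, every factor is $1$. Let $I$ have level $k+1$ and type $(s,\varepsilon)$. By \eqref{iterate}, the product of the factors $B'$ over the $i$-th constituent of $I$ is $a^{t_k}s_i$. Over this constituent the factors $B''$ are trivial except at the last place, where the factor is $u_i(s,t_k)$. So $B_I(x)$ is the left side of \eqref{off} for $t=t_k$.
\end{proof}

\subsection{The Lipschitz estimate}\label{sec.lip}
The sets $X_\alpha$ are clopen and $f^{\pm1}$ are Lipschitz. So there are $\delta_1>0$ and $L_1>1$ such that $\dist(x,y)\le\delta_1L_1^{-R}$ implies
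\[
f^jx\in X_\alpha\iff f^jy\in X_\alpha\qquad(|j|\le R,\ \alpha\in\mathcal A).
\]
Choose $T$ so that $2^{T/(\ell M^2)}\ge L_1$.

Suppose that $\dist(x,y)\le\delta_1L_1^{-R}$ for an integer $R\ge\ell M$, and define $k\ge0$ by $\ell M^{k+1}\le R<\ell M^{k+2}$. The blocks of level at most $k+1$ which contain $0$ are the same for $x$ and $y$, and have the same types. In particular $B'(x)=B'(y)$. If $0$ lies in no $(k+1)$-block, then also $B''(x)=B''(y)$. Otherwise a maximal block of $x$ or of $y$ which contains $0$ has level at least $k+1$, so both $B''(x)$ and $B''(y)$ lie in $V_{t_k}$. In either case $B(x)^{-1}B(y)\in V_{t_k}$. Since $t_k>TR/(\ell M^2)$, Lemma \ref{lem.size}(i) and \eqref{conjdepth} give
\[
d(A(x),A(y))\le2^{\max|B|}\,2^{-t_k}\le2^{\max|B|}L_1^{-R}.
\]
As $d$ is bounded, it follows that $A$ is Lipschitz.

\subsection{Periodic orbits}\label{sec.periodic}
For $x\notin N$ define $D(x)=B_{[m,0)}(x)$ if $0$ lies in a maximal block with first element $m$, and $D(x)=1$ if $0$ lies in no block. The map $D$ is locally constant on the open set $X\setminus N$. We claim that
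\begin{equation}\label{transfer}
D(x)B(x)=D(fx)\qquad\text{whenever }x,fx\notin N.
\end{equation}
This is clear if $0$ and $1$ lie in the same maximal block of $x$. Otherwise $0$ lies in no block or ends a maximal one, so the left side is $1$ by Lemma \ref{lem.max}. Likewise $1$ lies in no block or begins a maximal one, so the right side is $1$.

By \eqref{transfer}, the map $C=D^{-1}$ satisfies \eqref{cohom} whenever $x,fx\notin N$. Now let $f^np=p$ with $n\ge1$. If $I$ is a $k$-block of $p$, then so is $I+n$, and Lemma \ref{lem.blocks} gives $\ell M^k\le n$. Hence the orbit of $p$ avoids $N$, and $A^n(p)=C(p)C(p)^{-1}=1$. This proves (a).

\subsection{Linear growth}
Let $Z_0\subset\mathcal A^{\mathbb Z}$ consist of the sequences each of whose finite subwords occurs in some $\zeta^k(\alpha)$. It is a non-empty compact shift-invariant set. Let $Z$ be the set of $x\in X$ for which there are $j\in[0,\ell)$ and $(\alpha_i)\in Z_0$ with $f^{j+i\ell}x\in X_{\alpha_i}$ for all $i$. Then $Z$ is compact and invariant, and it is non-empty by Lemma \ref{lem.marker}(2).

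A word of length $2M^k+1$ which occurs in $Z_0$ occurs in a concatenation of words $\zeta^k(\alpha)$. So it contains one of those words covering its middle letter. It follows that $Z\subset N$. A point $x\in Z$ therefore has no maximal blocks, and $B_{[0,n)}(x)$ is a product of $m\ge\lfloor n/\ell\rfloor$ consecutive factors from the left side of \eqref{iterate}, for some $k$ and $(s,\varepsilon)$.

By Lemma \ref{lem.size}(iii), $\|\cdot\|$ takes the value $T$ on each factor in \eqref{iterate} and the value $TM^k$ on the whole product. Subadditivity then forces the value $Tm$ on every product of $m$ consecutive factors. Using Lemma \ref{lem.size}(ii) we obtain
\[
|A^n(x)|=|B_{[0,n)}(x)|\ge\|B_{[0,n)}(x)\|\ge T\lfloor n/\ell\rfloor,
\]
which proves (b).

\subsection{Measurable solutions}
Let $\mu$ be an ergodic invariant measure of full support. By \ref{sec.periodic}, it is enough to show that $\mu(N)=0$. By (a) and (b) the closed invariant set $Z$ contains no periodic point. Hence $Z\ne X$, and so $\mu(Z)=0$.

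For $R\ge0$ let $N_R$ be the set of $x\in N$ for which no block contains $[-R,R]$. A point of $N$ which lies in no $N_R$ belongs to $Z$. If $x\in N_R$, then for every $k$ some $k$-block of $x$ begins or ends in $[-R,R]$. By Lemma \ref{lem.blocks} and invariance, the probability that a $k$-block begins at a given place is at most $1/(\ell M^k)$, and the same holds for ending. Thus $\mu(N_R)\le2(2R+1)/(\ell M^k)$ for all $k$, so $\mu(N_R)=0$. This proves (c), and with it Theorem \ref{mainthm}. \qed

\section{Review of the distortion criterion}\label{sec.review}
\subsection{}
Let $G$ be a locally compact group with a Lipschitz metric, and let $A\colon X\to G$ be $\theta$-H\"older. Given $x,p\in X$, put $u_i=A(f^ix)^{-1}A(f^ip)$. Induction on $m$ shows that
\begin{equation}\label{compare}
A^m(p)=A^m(x)\,\tilde u_{m-1}\cdots\tilde u_0,\qquad\text{where }\tilde u_i=A^i(x)^{-1}u_iA^i(x).
\end{equation}
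If $x$ and $p$ are as in \eqref{closing}, then for a constant $K_1$ we have
\begin{equation}\label{small}
[u_i]\le K_1\dist(x,f^nx)^\theta\,2^{-\theta\gamma\min(i,n-i)}\qquad(0\le i\le n).
\end{equation}

The next lemma is the classical argument of Liv\v{s}ic; compare \cite{Schmidt,PW,K,GG}. We include the proof so that it is available for our metrics.

\begin{lemma}\label{lem.distortion}
Suppose that $A$ has trivial periodic data and that $\sup_x\log\lambda(A^n(x))=o(n)$. Then \eqref{cohom} has a $\theta$-H\"older solution.
\end{lemma}

\begin{proof}
Let $\dist(x,f^nx)<\delta_0$, take $p$ as in \eqref{closing}, and put $m=\lceil n/2\rceil$. Apply \eqref{compare} to $x,p$ and to $f^mx,f^mp$. We get $A^m(p)=A^m(x)u$ and $A^{n-m}(f^mp)=u'A^{n-m}(f^mx)$, with
\[
[u]\le\sum_{0\le i<m}\lambda(A^i(x))\,[u_i],\qquad
[u']\le\sum_{m\le i<n}\lambda(A^{n-i}(f^ix))\,[u_i].
\]
Now $1=A^n(p)=u'A^n(x)u$. So \eqref{small} and the hypothesis give
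\begin{equation}\label{return}
[A^n(x)]\le K_2\dist(x,f^nx)^\theta,
\end{equation}
with $K_2$ independent of $x$ and $n$.

Let $z$ have dense forward orbit, and put $C(f^kz)=A^k(z)$ for $k\ge0$. By \eqref{return}, $[C(y)C(y')^{-1}]\le K_2\dist(y,y')^\theta$ for points of this orbit at distance less than $\delta_0$. The right-invariant metric $[gh^{-1}]$ is complete, so $C$ extends to a continuous solution of \eqref{cohom} satisfying the same inequality. Since $\lambda$ is bounded on the compact set $C(X)$, this solution is $\theta$-H\"older for $d$.
\end{proof}

\section{Proof of Theorem \ref{thm.positive}}\label{sec.positive}
\subsection{Finitely many components}
We use two known results. Kalinin's theorem \cite[Theorem 1.1]{K} says that a H\"older map from a hyperbolic system to $GL_r(\mathbb R)$ with trivial periodic data is a coboundary. The Gleason--Yamabe theorem \cite[\S4.6]{MZ} implies that a locally compact group with finitely many components has a compact normal subgroup whose quotient is a Lie group.

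The components $X_0,\dots,X_{m-1}$ of $X$ are permuted cyclically by $f$; number them in that order. Let $G^\circ$ be the identity component of $G$, and choose $g_j$ with $A(X_j)\subset g_jG^\circ$. Let $D$ take the value $g_{j-1}\cdots g_0$ on $X_j$, and put
\[
A'(x)=D(fx)^{-1}A(x)D(x),\qquad g=g_{m-1}\cdots g_0.
\]
Then $A'$ is H\"older and has trivial periodic data. It maps $X_{m-1}$ into $gG^\circ$ and the other components into $G^\circ$. The existence of a periodic point shows that a positive power of $g$ lies in $G^\circ$. So $A'$ takes values in the closed subgroup $H=\langle g\rangle G^\circ$, which has finitely many components. Choose a compact normal subgroup $K$ of $H$ such that $\bar H=H/K$ is a Lie group, and give $\bar H$ a truncated left-invariant Riemannian distance.

The projection $h\mapsto\bar h$ is Lipschitz. To see this, choose $\rho>0$ such that $\exp$ is injective on the closed ball of radius $2\rho$. Choose $\delta>0$ such that $[h]\le\delta$ implies $\bar h=\exp v$ with $\|v\|\le\rho$. Suppose that $0<[h]\le\delta$, and put $n=\lfloor\delta/[h]\rfloor$. Then $[h^j]\le\delta$ for $j\le n$, and induction on $j$ gives $\|jv\|\le\rho$. Hence $[\bar h]\le\|v\|\le\rho/n\le2\rho[h]/\delta$.

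The image $\bar A$ of $A'$ is therefore H\"older, and so is $\Ad\circ\bar A$. By Kalinin's theorem the latter is a coboundary, so $\lambda(\bar A^n(x))$ is bounded. By Lemma \ref{lem.distortion}, $\bar A$ is a coboundary. Since $K$ is compact and $D$ has finitely many values, all the $A^n(x)$ lie in one compact subset of $G$. A second application of Lemma \ref{lem.distortion}, now to $G$, proves the theorem in case (a).

\subsection{Non-positive curvature}
In case (b) we show that a chain of points which is locally almost geodesic cannot close up. This is a coarse form of the avalanche principle; compare \cite{O}.

Let $(Y,d_Y)$ be the given space, let $y_*\in Y$ be the image of $o$, and put $F_n(x)=d_Y(y_*,A^n(x)y_*)$. The functions $F_n$ are locally constant and satisfy $F_{m+n}\le F_m+F_n\circ f^m$. Let $\beta=\lim_n\frac1n\max F_n$. The embedding is quasi-isometric and $\lambda(g)\le2^{|g|}$, so by Lemma \ref{lem.distortion} it is enough to prove that $\beta=0$.

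Suppose that $\beta>0$. By a theorem of Schreiber \cite{Schreiber}, $\beta$ is the supremum of $\inf_n\frac1n\int F_n\,d\mu$ over invariant measures $\mu$. The supremum is attained, by upper semicontinuity. Kingman's theorem and Poincar\'e recurrence now provide a recurrent point $x$ with $F_n(x)/n\to\beta$.

Let $n\to\infty$ through integers with $\dist(x,f^nx)<\delta_0$, and for each of them take $p$ as in \eqref{closing}. Uniformly for $0\le i\le j\le n$ we have
\begin{equation}\label{linear}
\max F_{j-i}\le\beta(j-i)+o(n),\qquad F_{j-i}(f^ix)=\beta(j-i)+o(n).
\end{equation}
The first relation follows from the definition of $\beta$. The second follows from the first and from $F_n(x)\le F_i(x)+F_{j-i}(f^ix)+F_{n-j}(f^jx)$.

By \eqref{small} there is $\eta>0$ such that $\depth(u_i)\ge\eta n$ for $n/8\le i\le7n/8$ and large $n$. Fix an integer $r\ge2$ with $2\max|A|<\eta r$, and put
\[
i_k=\Bigl\lceil\frac n8+\frac{3kn}{4r}\Bigr\rceil,\qquad y_k=A^{i_k}(p)^{-1}y_*\qquad(0\le k\le r).
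\]
Let $k'-k\in\{1,2\}$ and $m=i_{k'}-i_k$, so that $m\le2n/r$ for large $n$. Apply \eqref{compare} to $f^{i_k}x$ and $f^{i_k}p$. By \eqref{conjdepth} each conjugated factor has positive depth, and hence fixes $o$. Therefore
\[
d_Y(y_k,y_{k'})=F_m(f^{i_k}p)=F_m(f^{i_k}x).
\]
Pass to a subsequence along which all the limits $\varrho(k,k')=\lim d_Y(y_k,y_{k'})/n$ exist, and put $b=3\beta/(4r)$. By \eqref{linear}, $\varrho(k,k+1)=b$ and $\varrho(k,k+2)=2b$.

We claim that $\varrho(0,k)=kb$ for all $k$. Assume this for $k-1$ and $k$, where $1\le k<r$, and consider the points $y_0,y_{k-1},y_k,y_{k+1}$. If $Y$ is CAT(0), Ptolemy's inequality holds in $Y$ \cite{FLS}, and in the limit it gives
\[
kb\cdot2b\le(k-1)b\cdot b+\varrho(0,k+1)\cdot b.
\]
If $Y$ is Gromov hyperbolic, the four-point inequality gives
\[
kb+2b\le\max\bigl(kb,\ \varrho(0,k+1)+b\bigr).
\]
In both cases $\varrho(0,k+1)\ge(k+1)b$. The reverse inequality is the triangle inequality, so the claim follows.

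Thus $\varrho(0,r)=3\beta/4$. On the other hand $A^n(p)=1$, so
\[
d_Y(y_0,y_r)\le d_Y(y_0,y_*)+d_Y(y_*,y_r)=F_{i_0}(p)+F_{n-i_r}(f^{i_r}p).
\]
By \eqref{linear} this gives $\varrho(0,r)\le\beta/4$, a contradiction. \qed

\section{Examples}\label{sec.examples}
\subsection{}
We finish with some standard systems and groups to which the theorems apply.

\begin{example}
Transitive Anosov diffeomorphisms of closed connected manifolds and the Smale--Williams solenoid have connected phase space. Over them the Liv\v{s}ic theorem holds for every locally compact group with a Lipschitz metric. It fails for the group $\Aut(\Gamma)$ of Theorem \ref{mainthm} over every infinite transitive subshift of finite type, over the Smale horseshoe, and over the product of the horseshoe with a hyperbolic toral automorphism.
\end{example}

\begin{example}\label{ex.groups}
Theorem \ref{thm.positive}(b) applies to every closed group of automorphisms of a connected locally finite hyperbolic graph, with $Y$ the graph itself. It also applies to every closed group of type-preserving automorphisms of a locally finite building of finite rank. In that case one uses the chamber graph and takes for $Y$ the Davis realization, which is CAT(0) \cite{Davis}. This covers the geometric completions of Kac--Moody groups over finite fields.

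Already for a regular tree of degree at least $6$, the result cannot be obtained by embedding the group in a Banach ring and applying \cite{GG}. Every neighbourhood of the identity contains a copy of the alternating group $A_5$, in which each element is a commutator. If $\eta$ is the maximum of $\|g-1\|$ over an image of $A_5$ in the units of a Banach ring, then $\eta\le2\eta^2(1+\eta)^2$. So $\eta$ cannot be small without being zero.
\end{example}

\end{document}
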